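# The exact p-adic convergence of CM theta functions, and sharp denominators of Eisenstein–Kronecker numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai and Kobayashi proved that reduced theta functions of CM abelian varieties are $p$-integral at ordinary primes. We prove the optimal integrality theorem for the Poincaré bundle in every dimension and at every prime. The possible polyradii form an explicit polyhedron. As consequences, we obtain bounds for Eisenstein–Kronecker numbers that are sharp in every range of directions, an obstruction to two-variable interpolation at inert primes, and a strengthening of the Kings–Sprang integrality theorem at non-ordinary primes.

## 1. Introduction

### 1.1 Previous results

Bannai and Kobayashi [BK] showed that the Kronecker theta function generates the Eisenstein–Kronecker numbers and is $p$-integral at split primes $p\ge5$. They proved the same integrality for reduced theta functions of CM abelian varieties at ordinary primes. Beyond this, the best results known to me are the following.

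* **Elliptic curves.** For $p\ge 5$, Bannai, Kobayashi and Yasuda [BKY] determined the radius of convergence of the one-variable sigma function. In the inert CM case it is $p^{-p/(p^2-1)}$, and they deduced divisibilities of Hecke $L$-values. Other divisibilities at supersingular primes are due to Katz [Ka2] and Fujiwara [Fu]; see also [BK2].
* **Totally imaginary fields.** Kings and Sprang [KS1] proved that the normalized critical Hecke $L$-values are integral at unramified primes not dividing the conductor.
* **Non-ordinary interpolation.** Kings and Sprang [KS2] interpolate the characters of infinity type $-\alpha$ at all unramified primes. They leave open the infinity types $\beta-\alpha$ with both $\alpha$ and $\beta$ varying. Andreatta and Iovita [AI] treat imaginary quadratic fields and characters sufficiently ramified at $p$.

### 1.2 Notation

Fix any prime $p$ and an isomorphism $\mathbb C\cong C:=\mathbb C_p$. Let $O\supset\mathfrak m$ be the valuation ring of $C$ and its maximal ideal, with $v(p)=1$. Put $\kappa=1/(p-1)$. Then $v(n!)=\kappa(n-s_p(n))$, where $s_p$ is the base-$p$ digit sum.

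For a real vector $r$, let $D(r)$ be the polydisc $\{v(z_i)>r_i\}$. Call $\sum a_nz^n$ **$r$-integral** if $v(a_n)\ge-n\cdot r$ for all $n$. Equivalently, the series converges on $D(r)$ with values in $O$.

Let $A$ be a complex abelian variety with an action of $O_K$, where $K$ is a number field of degree $2\dim A$. By potential good reduction, $A$, its dual $A^\vee$ and the Poincaré bundle $P$ extend over $O$. Let $a\in O_K$ act on $A^\vee$ by $a^\vee$. The set of embeddings $K\to C$ is $\Sigma=\Phi\sqcup\bar\Phi$, where $\Phi$ and $\bar\Phi$ are the types of $\operatorname{Lie}A$ and $\operatorname{Lie}A^\vee$. Choose eigencoordinates $z=(z_\tau)_{\tau\in\Phi}$ and $w=(w_\sigma)_{\sigma\in\bar\Phi}$ on these Lie algebras.

Let $G,H$ be the formal groups of $A,A^\vee$ over $O$, with parameters $x,y$. The formal logarithms identify $C[[x,y]]$ with $C[[z,w]]$. For $\tau\in\Phi$, let $\rho_\tau$ be the least $r$ such that the series $x_i(z)$, restricted to the $z_\tau$-axis, are $r$-integral. Define $\rho_\sigma$ likewise from $H$. By the group law, every element of $O[[x,y]]$ is $\rho$-integral in $(z,w)$.

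By Appell–Humbert, a rigidified line bundle $M$ on a complex torus has a canonical trivialization $\mathbf 1_M$ on the universal cover. It is compatible with tensor products and with pull-back by homomorphisms. The reduced theta function of a section $s$ is $s/\mathbf 1_M$.

Let $t\in A\times A^\vee$ be killed by an integer $N$ prime to $p$. The translate $P_t$ of $P$ satisfies $P_t^{N^2}=[N]^*P$. Let $\mathbf 1_t$ be an $N^2$-th root of $[N]^*\mathbf 1_P$. An **arithmetic theta function** is a series $s/\mathbf 1_t\in C[[z,w]]$, where $s$ is a section of $P_t$ over $O[[x,y]]$.

For $\theta,\theta'\in\Sigma$ and $k\ge0$, put
$$d_k(\theta,\theta')=\min_{a\in O_K}v\big(\theta(a)-\theta'(a)^{p^k}\big).$$
Let $\Pi\subset\mathbb R_{\ge0}^\Sigma$ be defined by
$$\xi_\theta+p^k\xi_{\theta'}\ \ge\ d_k(\theta,\theta')$$
for all $k\ge0$ and all ordered pairs $(\theta,\theta')$ with exactly one member in $\Phi$. Finitely many of these inequalities suffice (§3).

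A prime $\mathfrak p\mid p$ of $K$ is *non-ordinary* if it is induced both by an element of $\Phi$ and by an element of $\bar\Phi$.

### 1.3 New results

**Theorem 1.** *Let $p$ be any prime, $\vartheta\neq0$ an arithmetic theta function, and $\xi\in\mathbb R^\Sigma_{\ge0}$. The following are equivalent:*

1. *$\xi\in\Pi$;*
2. *$\vartheta$ is $(\rho+\xi)$-integral;*
3. *$\vartheta$ converges on $D(\rho+\xi)$.*

*If all arithmetic theta functions are $r$-integral, then $r\ge\rho$. They all lie in $O[[x,y]]$ if and only if no prime above $p$ is non-ordinary.*

The numbers $\kappa-\rho_\theta$ are valuations of $p$-adic periods (Lemma 7). Suppose that $p$ is unramified in $K$ and that the $dz_\tau$ and the $dw_\sigma$ are $O$-bases of invariant differentials. Then we also prove
$$\rho_\theta=\frac1{q-1}\sum_j p^j. \tag{1}$$
Here $q=q_\theta=p^f$ is the norm of the prime induced by $\theta$. The sum is over those $0\le j<f$ for which $\mathrm{Fr}^{-j}\circ\theta$ lies in the same half of $\Sigma$ as $\theta$.

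**Corollary 2.** *Let $K$ be a CM field. Let $M$ be a symmetric rigidified line bundle on $A$ whose isogeny $\phi:A\to A^\vee$ satisfies $\phi a=\bar a^\vee\phi$, with $p\nmid2\deg\phi$. Then the equivalence in Theorem 1 holds for $s/\mathbf 1_M$, where $s\ne0$ is any section of $M$ over $O[[x]]$. Here $\xi\in\mathbb R_{\geq 0}^\Phi$ is extended to $\Sigma$ by $\xi_{\bar\tau}=\xi_\tau$.*

For an elliptic curve and inert $p$, this gives $\rho+\xi\ge\frac1{p^2-1}+\frac1{p+1}=\frac p{p^2-1}$, the radius of [BKY].

Now let $A=E=\mathbb C/\Gamma$ be an elliptic curve, with $dz$ generating the invariant differentials over $O$. Let $z_0,w_0$ be torsion points of order prime to $p$. With the Eisenstein–Kronecker numbers $e^*_{a,b}$ of [BK], put
$$c_{m,n}=\frac{e^*_{n,m+1}(z_0,w_0)}{n!\,A_\Gamma^{\,n}},\qquad A_\Gamma=\frac{\operatorname{area}(\mathbb C/\Gamma)}{\pi}.$$
Let $\delta=1$ if $z_0\in\Gamma$ and $\delta=0$ otherwise. Define $\delta'$ likewise from $w_0$. Set
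$$\mu(m,n)=\begin{cases}\dfrac{m+n}{p^2-1}+\min\Big(m,\ n,\ \dfrac{m+n}{p+1}\Big)&p\text{ inert},\\[3mm] \dfrac{m+n}{2(p-1)}+\dfrac{v(\operatorname{disc}K)}2\min(m,n)&p\text{ ramified}.\end{cases}$$

**Theorem 3.** *Let $p$ be any non-split prime, including $2$ and $3$.*

(a) *For all $m,n\ge0$, $v(c_{m,n})\ge-\mu(m+\delta,n+\delta')$.*

(b) *For every nonempty open interval $J\subset(0,\infty)$, there are infinitely many $(m,n)$ with $m/n\in J$ and $v(c_{m,n})=-\mu(m,n)+O_J(1)$.*

For inert $p\ge5$, the individual inequalities in (a) overlap with the work cited above, and I claim no priority for them. The new point in that case is (b): these three linear bounds are the whole truth, in every range of directions.

**Corollary 4.** *Let $p$ be inert and let $J\subset(0,\infty)$ be an open interval containing $p$. For $m/n\in J$, let $\gamma_{m,n}\in C^\times$ be any factors whose valuation is a linear function of $(m,n)$ up to $o(m+n)$. Then $(m,n)\mapsto\gamma_{m,n}c_{m,n}$ does not extend to a continuous function on $\widehat{\mathbb Z}^2$.*

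Powers of periods, factorials and the usual Euler factors are of this kind. So no such normalization gives a two-variable interpolation of these numbers, which was a goal stated in [BK].

Finally, let $p$ be unramified in a totally imaginary field $K$. Let $\mathfrak f,\mathfrak c$ be ideals prime to each other and to $p$, and assume that the group $\Delta$ of units $\equiv1\bmod\mathfrak f$ is torsion-free. Let $\chi$ be a critical Hecke character of conductor dividing $\mathfrak f$ and infinity type $\beta-\alpha$, with $\alpha\in\mathbb Z_{\ge1}^\Phi$ and $\beta\in\mathbb Z_{\ge0}^{\bar\Phi}$. Following [KS1], put
$$L^{\rm alg}(\chi)=\frac{(\alpha-\underline1)!\,(2\pi i)^{|\beta|}}{\Omega^\alpha\,\Omega^{\vee\beta}}\,(\chi(\mathfrak c)N\mathfrak c-1)\,L_{\mathfrak f}(\chi,0).$$
The periods are those of $A$ and $A^\vee$, taken with respect to bases integral at $v$. Kings and Sprang prove $v(L^{\rm alg}(\chi))\ge0$.

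**Theorem 5.** *Put $n=(\alpha-\underline1,\beta)\in\mathbb Z_{\ge0}^\Sigma$, and let $\rho$ be given by (1). Then*
$$v(L^{\rm alg}(\chi))\ \ge\ v(n!)-\min_{\xi\in\Pi}n\cdot(\rho+\xi)\ \ge\ \sum_{\theta\in\Sigma}\Big(\frac{p+1}{q_\theta+p}(\kappa-\rho_\theta)\,n_\theta-\kappa\, s_p(n_\theta)\Big).$$

The coefficient of $n_\theta$ is positive exactly when $\theta$ induces a non-ordinary prime. In those weights the divisibility grows linearly. I do not claim that this bound on $L$-values is optimal when $[K:\mathbb Q]>2$.

**Sources of ideas.** The limit in §2 is Colmez's $p$-adic integration [Co1]. Series like (6) occur in the computation of Lubin–Tate periods [Co2]. The classification of $p$-divisible groups [SW] was applied to non-ordinary Hecke characters in [KS2].

## 2. A factorization of the theta function

We use three standard facts.

* An $r$-integral series with constant term $1$ has an $r$-integral inverse, and $r$-integral $N$-th roots for $p\nmid N$.
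* The series $\exp(\sum a_iw_i)$ converges on $D(r)$ if and only if it is $r$-integral, if and only if $v(a_i)+r_i\ge\kappa$ for all $i$.
* Suppose each $\varphi_k(z)$ converges on $D(r)$. Then $\sum\varphi_k(z)w^k$ is $(r,r')$-integral if and only if its specialization at every $z\in D(r)$ is $r'$-integral.

Theorem 1 is invariant under rescaling the coordinates. So we may assume that each $\partial/\partial w_\sigma$ preserves $O[[y]]$. Sums of points below are taken in the formal groups. Write $\varphi\sim\psi$ if $\varphi/\psi$ has constant term $1$ and has coefficients in $O$ in the formal parameters.

Choose a generator $s$ of $P$ over $O[[x,y]]$ that agrees with the rigidifications along $x=0$ and $y=0$. Put $B=s/\mathbf 1_P$. Then $B(x,0)=B(0,y)=1$. The biextension isomorphisms of $P$, and the isomorphisms $(a\times1)^*P=(1\times a^\vee)^*P$, are defined over $O$ and respect $\mathbf 1_P$. Hence
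$$\begin{gathered}B(x+x',y)\sim B(x,y)B(x',y),\qquad B(x,y+y')\sim B(x,y)B(x,y'),\\ B(ax,y)\sim B(x,ay)\quad(a\in O_K).\end{gathered}\tag{2}$$

*The arithmetic theta functions at any $t$ are exactly the elements of $O[[x,y]]\,B$.* Indeed, let $s'$ generate $P_t$. Then $(s'/\mathbf 1_t)^{N^2}$ is a unit of $O[[x,y]]$ times $B(Nx,Ny)\sim B^{N^2}$. Since $p\nmid N$, we may take $N^2$-th roots.

A *quasi-logarithm* of a $p$-divisible formal group $G$ is a series $F\in C[[x]]$ with $F(0)=0$ such that $F(x+x')-F(x)-F(x')$ has bounded coefficients. Differentiating at $x'=0$ shows that $dF$ is bounded, so $F$ converges on $G(\mathfrak m)$. For $\tilde x=(x_n)$ in $\tilde G=\varprojlim_pG(\mathfrak m)$, put
$$I_F(\tilde x)=\lim_{n\to\infty} p^nF(x_n).$$
Since $F(px)-pF(x)$ is bounded, the limit exists and $I_F(\tilde x)-F(x_0)$ is uniformly bounded. The map $I_F$ is additive, and it vanishes if $F$ is bounded. If $F(ax)-\theta(a)F(x)$ is bounded, then $I_F(a\tilde x)=\theta(a)I_F(\tilde x)$.

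Put $F_\sigma(x)=\partial_{w_\sigma}\log B(x,0)$. Logarithmic differentiation of (2) shows that the following series have coefficients in $O$:
$$F_\sigma(x+x')-F_\sigma(x)-F_\sigma(x'),\qquad F_\sigma(ax)-\sigma(a)F_\sigma(x),\qquad \partial_w^k\log B(x,0)\ \ (|k|\ge2).\tag{3}$$
Thus $F_\sigma$ is a quasi-logarithm. Each coefficient of $B$ as a series in $w$ converges for $x\in G(\mathfrak m)$. Put $\eta_\sigma=I_{F_\sigma}$. By (3),
$$\eta_\sigma(\tilde x)-F_\sigma(x_0)\in O.\tag{4}$$

**Proposition 6.** *For $\tilde x\in\tilde G$ there is $u_{\tilde x}\in1+(y)O[[y]]$ with*
$$B(x_0,y)=u_{\tilde x}(y)\exp\Big(\sum_\sigma\eta_\sigma(\tilde x)w_\sigma\Big).\tag{5}$$
*If $\tilde x=\gamma\in T_pG$, then $u_\gamma=\exp(-\sum\eta_\sigma(\gamma)w_\sigma)$ is a homomorphism $H\to\widehat{\mathbb G}_m$. On torsion points it is the Weil pairing with $\gamma$, up to inversion.*

*Proof.* By (2), $U_n=B(p^nx,y)/B(x,p^ny)$ is integral, and
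$$B(x_0,y)=U_n(x_n,y)\,B(x_n,p^ny).$$
The linear term of $\log B(x_n,p^ny)$ in $w$ is $\sum p^nF_\sigma(x_n)w_\sigma$. For $|k|\ge2$, its coefficient of $w^k$ lies in $p^{n|k|}O/k!$, by (3). So $B(x_n,p^ny)$ tends coefficientwise to the exponential in (5). Hence the integral series $U_n(x_n,y)$ converge coefficientwise. This proves (5).

For $\tilde x=\gamma$, the left side of (5) is $1$. Also $U_n=s(p^nx,y)/s(x,p^ny)$, computed through $(p^n\times1)^*P=(1\times p^n)^*P$. On $A[p^n]\times A^\vee[p^n]$ this is the ratio of the two rigidifications, which is the Weil pairing up to the sign convention. For $y\in H[p^m]$, the value $U_n(\gamma_n,y)$ is therefore independent of $n\ge m$. Coefficientwise convergence of integral series implies pointwise convergence on $H(\mathfrak m)$, and the claim follows. ∎

## 3. Restriction to Lubin–Tate groups

Fix $\tau\in\Phi$, inducing the prime $\mathfrak p$ of norm $q=p^f$. Let $\pi$ be a uniformizer of $K_{\mathfrak p}$, and put $\epsilon=v(\tau\pi)$ and $r_0=\epsilon/(q-1)$. Let $\mathcal F$ be the Lubin–Tate module with logarithm
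$$\lambda(t)=\sum_{k\ge0}\pi^{-k}t^{q^k}.$$
Write $\mathcal F_\theta,\lambda_\theta$ for the base changes by an embedding $\theta:K_{\mathfrak p}\to C$. The map $\lambda_\tau$ is an isometric bijection of $D(r_0)$. The nonzero $\pi$-torsion points have valuation $r_0$.

Scholze and Weinstein [SW, Theorem B] proved that $p$-divisible groups over $O$ are equivalent to pairs $(T,W)$, with $T$ a finite free $\mathbb Z_p$-module and $W\subset T\otimes C(-1)$ a subspace. The functor takes the Tate module and the Lie algebra.

Both $T_p\mathcal F_\tau$ and $T_{\mathfrak p}A$ are free of rank one over $O_{K,\mathfrak p}$. For $\mathcal F_\tau$ the subspace $W$ is the $\tau$-eigenline, and for $A$ it contains that line. An isomorphism of these Tate modules therefore gives an $O_K$-linear homomorphism over $O$,
$$\iota_\tau:\mathcal F_\tau\longrightarrow G,$$
which identifies the torsion points of $\mathcal F_\tau$ with $A[\mathfrak p^\infty](C)$. In logarithmic coordinates it is $z_\tau=h_\tau\lambda_\tau(t)$ with $h_\tau\ne0$, the other coordinates being zero.

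**Lemma 7.** *We have $\rho_\tau=v(h_\tau)+r_0$. If $\psi=\exp(\sum_{\tau'}\omega_{\tau'}z_{\tau'})$ is a homomorphism $G\to\widehat{\mathbb G}_m$ over $O$ that is nontrivial on $A[\mathfrak p]$, then $v(\omega_\tau)=\kappa-\rho_\tau$. The same statements hold for $A^\vee$.*

*Proof.* Such a $\psi$ exists by Cartier duality. Composing $\iota_\tau$ with $\lambda_\tau^{-1}$ gives $\rho_\tau\le v(h_\tau)+r_0$. Since $\psi\in O[[x]]$ is $\rho$-integral, $\kappa-v(\omega_\tau)\le\rho_\tau$.

If either inequality were strict, then $v(\omega_\tau h_\tau)+r_0>\kappa$. The series $\psi\iota_\tau=\exp(\omega_\tau h_\tau\lambda_\tau(t))$ could then be evaluated by substitution on the closed disc $v(t)\ge r_0$. It would equal $1$ on $\mathcal F_\tau[\pi]$, a contradiction. ∎

*Proof of (1).* Let $p$ be unramified. By Raynaud [Ra, §1.5], the $\mathbb F_q$-vector space scheme $A[\mathfrak p]$ has equations $X_\theta^p=b_\theta X_{\mathrm{Fr}\,\theta}$. Here $\theta$ runs over the embeddings inducing $\mathfrak p$, and $X_\theta$ generates the $\theta$-eigenspace of the augmentation ideal.

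The cotangent space at the origin is $\bigoplus(O/b_\theta)\,dX_{\mathrm{Fr}\,\theta}$, and it equals the cotangent space of $A$ modulo $\mathfrak p$. So $v(b_\theta)$ is $1$ if $\mathrm{Fr}\,\theta\in\Phi$ and $0$ otherwise. At a nonzero point,
$$p\,v(X_\theta)=v(b_\theta)+v(X_{\mathrm{Fr}\,\theta}).$$
Solving this cyclic system shows that $v(X_\tau)$ is the right side of (1) for $\theta=\tau$. For $\mathcal F_\tau[p]$, the same computation gives $v(X'_\tau)=r_0$.

Thus $\iota_\tau^*X_\tau=h'X'_\tau$ with $v(h')=v(X_\tau)-r_0<1$. On cotangent spaces, $h_\tau$ is congruent modulo $p$ to a unit times $h'$. So $v(h_\tau)=v(h')$, and Lemma 7 gives (1). The argument for $A^\vee$ is the same. ∎

### An explicit formula for $\eta_\sigma$

For an embedding $\theta$ inducing $\mathfrak p$, let $j=j(\theta)\in[0,f)$ be the integer with $\theta(a)\equiv\tau(a)^{p^j}$ modulo $\tau(\pi)O$ for all $a\in O_{K,\mathfrak p}$. Modulo this ideal, $t\mapsto t^{p^j}$ is an $O_{K,\mathfrak p}$-linear homomorphism $\mathcal F_\tau\to\mathcal F_\theta$. Also $\lambda_\theta$ sends series divisible by $\tau(\pi)$ to bounded series. Hence $\lambda_\theta(t^{p^j})$ is an unbounded quasi-logarithm of $\mathcal F_\tau$, and it is a $\theta$-eigenvector modulo bounded series. Write $I_\theta$ for its associated function on $\tilde{\mathcal F}_\tau$.

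The space of quasi-logarithms modulo bounded series has dimension equal to the height [Ka1, §5.3], here $[K_{\mathfrak p}:\mathbb Q_p]$. So these eigenvectors form a basis. Let $\sigma\in\bar\Phi$. By (3), $F_\sigma\circ\iota_\tau$ lies in the $\sigma$-eigenspace. Therefore:

* if $\sigma$ does not induce $\mathfrak p$, then $\eta_\sigma\circ\iota_\tau=0$;
* if it does, then $\eta_\sigma\circ\iota_\tau=c\,I_\sigma$ for a constant $c$.

For $\tilde t\in\tilde{\mathcal F}_\tau$, let $t_{(n)}$ be the zeroth component of $\pi^{-n}\tilde t$. Since $t_{(n+1)}^q\equiv t_{(n)}$ modulo $\tau(\pi)$, the limits $T_k=\lim_n t_{(n)}^{q^{n+k}}$ exist for $k\in\mathbb Z$. They satisfy $T_{k+1}=T_k^q$ and $T_0\equiv t_0\bmod\tau(\pi)$.

Now $I_\theta(\tilde t)=\theta(\pi)^nI_\theta(\pi^{-n}\tilde t)$, so $I_\theta(\tilde t)=\lim\theta(\pi)^n\lambda_\theta(t_{(n)}^{p^j})$. This gives
$$I_\theta(\tilde t)=\sum_{k\in\mathbb Z}\theta(\pi)^{-k}T_k^{p^j},\qquad I_\tau(\tilde t)=\lambda_\tau(t_0).\tag{6}$$
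The termwise passage to the limit is justified by the Newton polygon of $[\pi]$, which gives $\min(q^nv(t_{(n)}),qr_0)=\min(v(t_0),qr_0)$ for all $n$. In particular $\nu:=v(T_0)$ satisfies
$$\min(\nu,qr_0)=\min(v(t_0),qr_0).\tag{7}$$
For a generator $\gamma$ of $T_p\mathcal F_\tau$ we have $v(t_{(n)})=r_0/q^{n-1}$ for $n\ge1$, so $\nu=qr_0$.

Suppose that $\sigma$ induces $\mathfrak p$. Then $A^\vee[\mathfrak p]\subset H$. The Weil pairing is perfect, so the character $u_{\iota_\tau\gamma}$ is nontrivial on $A^\vee[\mathfrak p]$. Lemma 7 for $A^\vee$ now determines $v(c)$:
$$v(c)+v(I_\sigma(\gamma))=\kappa-\rho_\sigma.\tag{8}$$

For $\xi\ge0$, let $\Psi_{\sigma\tau}(\xi)$ be the least $\xi'\ge0$ such that, for all $k$,
$$\xi'+p^k\xi\ge d_k(\sigma,\tau)\quad\text{and}\quad\xi+p^k\xi'\ge d_k(\tau,\sigma).$$
This function is continuous and non-increasing.

**Proposition 8.** *If $v(t_0)=r_0+\xi$ with $0<\xi\le\infty$, then*
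$$\max\big(0,\ \kappa-\rho_\sigma-v(\eta_\sigma(\iota_\tau\tilde t))\big)\le\Psi_{\sigma\tau}(\xi),$$
*with equality for all but at most one value of $\xi$.*

*Proof.* The number $d_k(\sigma,\tau)$ is zero unless $\sigma$ induces $\mathfrak p$ and $k\equiv j(\sigma)\bmod f$. In that case it equals $\epsilon$ if $k>0$, and it equals $d:=v(\sigma\pi-\tau\pi)\ge\epsilon$ if $k=0$. The same holds for $d_k(\tau,\sigma)$, with $k\equiv-j(\sigma)$.

If $\sigma$ does not induce $\mathfrak p$, both sides vanish. Otherwise, by (8), the left side is $\max(0,v(I_\sigma(\gamma))-v(I_\sigma(\tilde t)))$. The $k$-th term of $I_\sigma$ in (6) has valuation
$$a_k=p^jq^k\nu-k\epsilon,$$
which is strictly convex in $k$ and increasing in $\nu$. Note that $qr_0=r_0+\epsilon$. By (7), $\nu=r_0+\xi$ if $\xi<\epsilon$, and $\nu\ge qr_0$ otherwise.

*Case $0<j<f$.* Here
$$\Psi_{\sigma\tau}(\xi)=\max\big(0,\ \epsilon-p^j\xi,\ p^{j-f}(\epsilon-\xi)\big).$$
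For $r_0\le\nu\le qr_0$, the minimum of $a_k$ can occur only at $k=0$ or $k=-1$. For $\nu=qr_0$ it occurs only at $k=-1$. So $v(I_\sigma(\gamma))=p^jr_0+\epsilon$. For $\xi<\epsilon$,
$$v(I_\sigma(\gamma))-a_0=\epsilon-p^j\xi,\qquad v(I_\sigma(\gamma))-a_{-1}=p^{j-f}(\epsilon-\xi).$$
This proves the claim, with equality whenever $a_0\ne a_{-1}$. For $\xi\ge\epsilon$ both sides vanish.

*Case $j=0$.* Here $\Psi_{\sigma\tau}(\xi)=\max(0,d-\xi)$. By (6),
$$I_\sigma(\tilde t)-\lambda_\tau(t_0)=\sum_{k\ne0}\big(\sigma(\pi)^{-k}-\tau(\pi)^{-k}\big)T_k.\tag{9}$$
The $k$-th term has valuation at least $a_k+d-\epsilon$, with equality for $k=-1$. When $\nu=qr_0$, we have $a_{-1}=a_0=qr_0$, and all other $a_k$ are larger. So $v(I_\sigma(\gamma))=r_0+d$.

If $\xi\ge\epsilon$, then (9) has valuation at least $r_0+d$, while $v(\lambda_\tau(t_0))=r_0+\xi$. If $\xi<\epsilon$, then $a_0$ is the unique minimum, so $v(I_\sigma(\tilde t))=r_0+\xi$. In both cases the left side is $\max(0,d-\xi)$. ∎

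## 4. Proofs of Theorem 1 and Corollary 2

Put $r=\rho+\xi$ and write $\vartheta=\varphi B$ with $0\ne\varphi\in O[[x,y]]$. By definition, $\xi\in\Pi$ means that $\xi_\sigma\ge\Psi_{\sigma\tau}(\xi_\tau)$ for all $\sigma,\tau$.

Let $z\in D(r_\Phi)$. By Lemma 7, $x(z)=\sum_\tau\iota_\tau(t_\tau)$, where $v(t_\tau)=r_0(\tau)+v(z_\tau)-\rho_\tau$. Choose lifts $\tilde t_\tau$ and put $\tilde x=\sum\iota_\tau\tilde t_\tau$. By (5), the specialization $B(x(z),\cdot)$ converges on $D(r_{\bar\Phi})$ if and only if it is $r_{\bar\Phi}$-integral, if and only if
$$\xi_\sigma\ge\kappa-\rho_\sigma-v(\eta_\sigma(\tilde x))\quad\text{for all }\sigma.\tag{10}$$

**(1)⇒(2).** If $\xi\in\Pi$, Proposition 8 and the additivity of $\eta_\sigma$ give (10) for every $z$. Hence $B$ and $\vartheta$ are $r$-integral. The same argument, with $\pm p^n\eta_\sigma$ in place of $\eta_\sigma$, shows that $B^{\pm p^n}$ is $\rho$-integral when $n\ge\max d_k$.

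**(2)⇒(3)** is immediate.

**(3)⇒(1).** Work in the Tate algebra of any closed polydisc in $D(r)$. There $\vartheta^{p^n}=\varphi^{p^n}B^{p^n}$, and $B^{p^n}$ belongs to this algebra for large $n$. The algebra is factorial, so $\varphi$ divides $\vartheta$. Thus $B$ converges on $D(r)$.

Apply (10) to points of the $z_\tau$-axis. Proposition 8 gives $\xi_\sigma\ge\Psi_{\sigma\tau}(\xi')$ for all but at most one rational $\xi'>\xi_\tau$. By continuity, $\xi\in\Pi$.

**The remaining assertions.** If $B$, $x_iB$ and $y_iB$ are all $r$-integral, then so are $x_i$ and $y_i$. Hence $r\ge\rho$.

If $B\in O[[x,y]]$, then every $F_\sigma$ is bounded and every $\eta_\sigma$ vanishes. By (8), no prime is non-ordinary.

The converse is the ordinary theorem of [BK], and here is a short proof. Choose $a\in O_K$ with all $\tau(a)$ units and all $\sigma(a)$ non-units. Then $a$ is an automorphism of $G$, and $B(x,y)\sim B(a^{-n}x,a^ny)$. The right side tends coefficientwise to $1$, so $B$ is integral. ∎

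*Proof of Corollary 2.* The map $\phi:G\to H$ is an isomorphism taking the $\tau$-axis to the $\bar\tau$-axis. Use it to identify the coordinates, so that $\rho_{\bar\tau}=\rho_\tau$. Let $u$ be the theta function of a generator of $M$, with $u(0)=1$. As in (2),
$$u(x+x')\sim u(x)u(x')B(x,\phi x'),\qquad u(-x)\sim u(x).$$
Thus $u^{-2}\sim B(x,-\phi x)$. If $\xi\in\Pi$, then $u$ is $r$-integral, because $p$ is odd.

Conversely, $u^{\pm2p^n}$ is $\rho$-integral for large $n$. If $\varphi u$ converges on $D(r)$, with $0\ne\varphi\in O[[x]]$, the factoriality argument shows that $u$ and $u^{-1}$ converge there. Then $B$ converges on $D(r)\times D(r)$, so $\xi\in\Pi$. ∎

## 5. Eisenstein–Kronecker numbers

Identify $E$ with $E^\vee$. We use the following facts from [BK, §1]. The Kronecker theta function is
$$\Theta(z,w)=e^{-e_2^*zw}\,\frac{\sigma_\Gamma(z+w)}{\sigma_\Gamma(z)\sigma_\Gamma(w)},$$
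where $\sigma_\Gamma$ is the Weierstrass function. It belongs to a rational section of $P$ with simple poles of residue $1$ along the two axes. Its translate
$$\Theta_{z_0,w_0}=e^{-(z_0\bar w_0+z\bar w_0+w\bar z_0)/A_\Gamma}\,\Theta(z+z_0,w+w_0)$$
has coefficient $(-1)^{m+n}c_{m,n}$ at $z^mw^n$ for $m,n\ge0$ [BK, Theorem 1].

The $N^2$-th power of this exponential is the inverse of the factor of automorphy at $(Nz_0,Nw_0)$. So this is the normalization $\mathbf 1_t$ of §1.2. Since the residue is $1$, the divisor of the section over $O$ has no vertical component. Nonzero torsion points of order prime to $p$ do not reduce to the origin. Hence $x^\delta y^{\delta'}\Theta_{z_0,w_0}$ is an arithmetic theta function. In this section put
$$\vartheta=z^\delta w^{\delta'}\Theta_{z_0,w_0}=(z/x)^\delta(w/y)^{\delta'}\varphi B,\qquad\varphi\in O[[x,y]].\tag{11}$$

As $p$ is non-split, $\iota_\tau$ is an isomorphism. After scaling $z$ by a unit, we may take $G=\mathcal F_\tau$ and $z=\lambda_\tau(x)$. Both entries of $\rho$ equal $r_0$, and we denote this number by $\rho$. The data are as follows.

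| | $q$ | $\rho$ | $d$ | vertices of $\Pi$ |
|---|---|---|---|---|
| inert (take $\pi=p$) | $p^2$ | $1/(p^2-1)$ | $1$ (by definition) | $(0,1)$, $(\frac1{p+1},\frac1{p+1})$, $(1,0)$ |
| ramified | $p$ | $1/(2p-2)$ | $v(\operatorname{disc}K)/2$ | $(0,d)$, $(d,0)$ |

In both cases (8) gives $\eta_\sigma=cI_\sigma$ with $v(c)=-d$.

### 5.1 Proof of Theorem 3(a)

The series $x(z)/z$ converges without zeros on $D(\rho)$ and is a unit at $0$. So its inverse is $\rho$-integral, and likewise for $y(w)/w$. By Theorem 1, $\vartheta$ is $(\rho+\xi)$-integral at every vertex $\xi$ of $\Pi$. This is (a). ∎

### 5.2 A criterion for sharpness

Shrink $J$ so that $\mu(m,n)=mr+nr'$ for $m/n\in J$, where $(r,r')$ is a vertex of $\rho+\Pi$. Put $z=\alpha_0Z$ and $w=\beta_0W$, with $v(\alpha_0)=r$ and $v(\beta_0)=r'$. Let $S=C\langle Z,W\rangle$ be the Tate algebra.

Let $\mathcal N$ be the set of series in $Z,W$ with bounded coefficients whose $(m,n)$-th coefficient tends to $0$ as $m+n\to\infty$ with $m/n$ in any compact subset of $J$. It is an $S$-module stable under $\partial_Z$ and $\partial_W$. In view of (a), it suffices to prove that $\vartheta\notin\mathcal N$.

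**Lemma 9.** *Let $R\supset S$ be a ring of bounded series, finite over $S$ and stable under $\partial_Z,\partial_W$. Let $\mathcal E$ be a bounded series whose logarithmic derivatives lie in $R$. Suppose that:*

* (i) *$\vartheta\in R\mathcal E$;*
* (ii) *the functions $\partial_Z^k\vartheta/\vartheta$ span $\operatorname{Frac}R$ over $\operatorname{Frac}S$;*
* (iii) *$R\mathcal E\not\subset\mathcal N$.*

*Then $\vartheta\notin\mathcal N$.*

*Proof.* The ideal $\{g\in S:gR\mathcal E\subset\mathcal N\}$ is stable under both derivations. By (iii) it is proper, so it has a zero in the closed polydisc. All derivatives of all its elements vanish at that point, so the ideal is zero. But if $\vartheta\in\mathcal N$, then (i), (ii) and clearing denominators show that it is nonzero. ∎

Interchanging $(z,z_0)$ and $(w,w_0)$ multiplies $\Theta_{z_0,w_0}$ by a root of unity. So there are two cases to consider.

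### 5.3 The middle vertex

Here $p$ is inert, $J\subset(1/p,p)$, and $r=r'=p\rho$. Take $R=S$ and
$$\mathcal E=\exp Q,\qquad Q=cz^pw-(pc)^pzw^p/p.$$

We prove (i); then (ii) is automatic. For a point $z\in D(\rho)$, lift $x(z)$ to $\tilde x$, and put $Y=pc\,T_{-1}^p$ in the notation of (6). Since $Y^p=(pc)^pT_0$,
$$\eta_\sigma(\tilde x)w-Q=\Big(Yw+\frac{(Yw)^p}p\Big)+\varepsilon_1w+\varepsilon_2w^p,$$
where
$$\varepsilon_1=c\,(I_\sigma-pT_{-1}^p-z^p),\qquad\varepsilon_2=(pc)^p(z-T_0)/p.$$

Suppose $v(z)\ge p\rho$. Then $\nu\ge p\rho$ by (7). In (6), the terms of $z$ with $k\ne0$ have valuation greater than $p\rho$. The terms of $I_\sigma$ with $k\ne0,-1$ have valuation greater than $p^2\rho=1+\rho$. Using $(p+1)\rho=\kappa$, we get
$$v(Y)+p\rho\ge\kappa,\qquad v(\varepsilon_1)+p\rho>\kappa,\qquad v(\varepsilon_2)+p^2\rho>\kappa.$$
These termwise bounds are uniform in $z$, and they depend continuously on the lower bound imposed on $v(z)$.

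By the integrality of the Artin–Hasse series, Dwork's series $\exp(T+T^p/p)$ is $r_1$-integral for $r_1=(2+\kappa)/p^2<\kappa$. So (5) shows that $B/\mathcal E$ is $(r'',r'')$-integral for some $\rho<r''<p\rho$. Hence $B/\mathcal E\in S$, and (11) gives (i).

For (iii), write $Q=\varpi_1Z^pW+\varpi_2ZW^p$, where $v(\varpi_i)=\kappa$. The coefficient of $\mathcal E$ at $(m,n)=p^M(pk+l,\ k+pl)$ has valuation $\kappa(s_p(k)+s_p(l))$, independently of $M$. Choose $k,l$ with $m/n\in J$. Then $\mathcal E\notin\mathcal N$.

### 5.4 The outer vertex

Here $(r,r')=(\rho,\rho+d)$. We have $J\subset(p,\infty)$ in the inert case and $J\subset(1,\infty)$ in the ramified case. Choose $\alpha_0^{q-1}=-\tau(\pi)$ and put $x=\alpha_0X$. Then
$$Z\equiv X-X^q\pmod{\mathfrak m}.$$
So $R=C\langle X,W\rangle$ is free of rank $q$ over $S$, and $dZ/dX$ is a unit of $R$. Also $X\in O[[Z]]$, so $R$ consists of bounded series in $Z,W$. Take $\mathcal E=\exp(F_\sigma(x)w)$.

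**The shape of $\mathcal E$.** We claim that $\mathcal E=\exp(\varpi\Lambda(X)W)$, where $v(\varpi)=\kappa$, $\Lambda\in O\langle X\rangle$, and modulo $\mathfrak m$
$$\Lambda\equiv X^p\ \ (p\text{ inert}),\qquad\Lambda\equiv X+X^p\ \ (p\text{ ramified}).$$
Put $\Lambda=F_\sigma/(c\alpha_0^p)$ and $\Lambda=F_\sigma/(c\alpha_0)$, respectively. Then $v(\varpi)=\kappa$. By the maximum principle, it suffices to check the congruences at points $X\in O$. By (4), we may replace $F_\sigma/c$ by $I_\sigma$, since $d>p\rho$ in the inert case and $d>\rho$ in the ramified case. By (7), $\nu\ge\rho$.

In the inert case, every term of $I_\sigma$ other than $T_0^p$ has valuation greater than $p\rho$, and $T_0\equiv x\bmod p$. This gives the claim.

In the ramified case, every term of (9) with $k\neq1$ has valuation greater than $\rho$. For odd $p$, we have $\sigma\pi/\tau\pi\equiv-1$ and $v(T_0-x)\ge\epsilon>\rho$. So the term $k=1$, divided by $\alpha_0$, is congruent to $2X^p$. For $p=2$ it is congruent to $0=2X^p$, because $\sigma\pi/\tau\pi\equiv1$. Thus $\Lambda\equiv Z+2X^p\equiv X+X^p$.

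**Condition (i).** By (4) and (5), $B/\mathcal E$ converges, as a series in $(x,w)$, for $v(x)>0$ and $v(w)>\kappa$. Since $r'>\kappa\ge\rho$, this series and the other factors in (11) belong to $R$.

**Condition (ii).** Let $V\subset\operatorname{Frac}R$ be the span in question. It contains $1$ and is stable under $\partial_z+\partial_z\vartheta/\vartheta$. With the Weierstrass zeta function, put
$$g=\zeta(z+z_0+w+w_0)-\zeta(z+z_0)-\zeta(w+w_0).$$
This is a rational function on $E\times E$, so it lies in $\operatorname{Frac}R$. The difference $\partial_z\vartheta/\vartheta-g-\delta/z$ lies in $\operatorname{Frac}R$ and depends only on $w$. Comparing coefficients of a power of $X$ shows that it lies in $\operatorname{Frac}C\langle W\rangle$. Hence $V$ contains the rational functions $g_k=(\partial_z+g)^k1$.

Over the complex numbers, $g_k=\partial_z^k\Xi/\Xi$, where
$$\Xi(z)=e^{-z\zeta(w+w_0)}\,\sigma_\Gamma(z+z_0+w+w_0)/\sigma_\Gamma(z+z_0).$$
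For generic $w$, the $q$ translates of $\Xi$ by representatives of $E[\mathfrak p]$ have disjoint nonempty sets of poles. They are therefore linearly independent, and their Wronskian is nonzero. So the rational function
$$\det\big(g_k(z+b,w)\big)_{0\le k<q,\ b\in E[\mathfrak p]}$$
is nonzero. Translation by $E[\mathfrak p]=G[\pi]$ acts on $R$ and fixes $S$. Thus $g_0,\dots,g_{q-1}$ are linearly independent over $\operatorname{Frac}S$. This proves (ii).

**Condition (iii).** The $(m,n)$-th coefficient of $X^{q-1}\mathcal E$ is
$$\frac{\varpi^n}{n!}\operatorname{Res}_{X=0}\frac{X^{q-1}\Lambda^n\,dZ}{Z^{m+1}}.$$
Put $U=X^{q-1}$. Modulo $\mathfrak m$, we have $Z=X(1-U)$ and $dZ=dX$. Take $m=(q-1)p^M+l$.

* *Inert case.* Take $0<l<p^M$ and $n=pl$, and put $k=p^M-1-l$. The residue reduces to the coefficient of $U^k$ in $(1-U)^{-m-1}$. This is $\binom{m+k}{k}=\binom{qp^M-1}{k}\equiv\pm1$.
* *Ramified case.* Take $n=l>0$. The residue reduces to the coefficient of $U^{p^M-1}$ in $(1+U)^l(1-U)^{-m-1}$. Let $l'$ be the remainder of $l$ modulo $p^M$. Modulo $(p,U^{p^M})$, this series is $(1+U)^{l'}(1-U)^{p^M-1-l'}$. So the coefficient is $\pm1$.

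In both cases the $(m,n)$-th coefficient has valuation $\kappa s_p(n)$. The ratios $m/n$ obtained are dense in $(p,\infty)$ and in $(1,\infty)$, respectively. Replacing $(l,M)$ by $(pl,M+1)$ preserves both the ratio and $s_p(n)$. Hence $X^{q-1}\mathcal E\notin\mathcal N$.

Lemma 9 now completes the proof of Theorem 3(b). ∎

### 5.5 Proof of Corollary 4

Write $v(\gamma_{m,n})=\ell(m,n)+o(m+n)$ with $\ell$ linear, and suppose a continuous extension exists. It is bounded, so Theorem 3(b), applied to every subinterval of $J$, gives $\ell\ge\mu$ on the cone $m/n\in J$.

The extension is not identically zero, so its valuation is finite and constant on some congruence class of pairs $(m,n)$. Theorem 3(a) then gives $\ell\le\mu$ on the cone. Thus $\mu$ is linear there. This is false, because $\mu$ has a corner along $m=pn$. ∎

## 6. Proof of Theorem 5

**Input from [KS1, §§2 and 4].** Put $g=\dim A$. The number $L^{\rm alg}(\chi)$ is an $O$-linear combination of specialized Eisenstein–Kronecker classes. Each is attached to an abelian variety $A$ of type $(K,\Phi)$ and a $\Delta$-fixed torsion point $t$ of order prime to $p$, as follows.

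Let $\widehat P$ be the completion of $P$ along $A\times0$. Kings and Sprang construct an equivariant class in
$$H^{g-1}(A\setminus\mathcal D,\Delta;\widehat P\otimes\Omega^g)$$
over the valuation ring $O_1\subset O$ of a number field. Here $\mathcal D$ is a finite subscheme disjoint from $t$.

To this class they apply an equivariant map of sheaves $\mathsf m:\widehat P\otimes\Omega^g\to t_*O_1$. The map $\mathsf m$ pulls back to the universal vector extension $A^\natural$ of $A^\vee$, applies the universal connection $|\alpha-\underline1|$ times, restricts to $t$, applies the moment map, and takes the $(\alpha-\underline1,\beta)$-component in the integral bases. The moment map records the invariant derivatives of a function at the origin of $A^\natural$. Finally, they take the cap product with a class in $H_{g-1}(\Delta,\mathbb Z)$.

If $\mathsf m$ takes values in an ideal of $O_1$, then by functoriality the resulting number lies in that ideal. So it suffices to bound $\mathsf m$ on sections over the formal neighbourhood of $t$. The moment map at $t$ is defined through the integral horizontal isomorphism
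$$P(t+x,Ny)=P(Nx,y)=P(x,Ny),$$
where $Nt=0$ and $p\nmid N$. Since $[N]$ is an automorphism of $H$, we may assume $t=0$.

**Identification of $\mathsf m$.** Over $C$, the map $\operatorname{Lie}A^\natural\to\operatorname{Lie}A^\vee$ has a unique $K$-linear section. It integrates to a section of formal groups, and the $\beta$-component of the moment map is $\partial_w^\beta$ along this section.

Pull the universal connection back by this section. We obtain an integrable connection in the $z$-directions on $P$ over $C[[z,w]]$, compatible with $(a\times1)^*P=(1\times a^\vee)^*P$. Let $\mathbf h$ be its horizontal section that equals the rigidification along $z=0$. By uniqueness, $(a\times1)^*\mathbf h=(1\times a^\vee)^*\mathbf h$.

The same identity holds for $\mathbf 1_P$. So $\psi=\mathbf h/\mathbf 1_P$ satisfies $\psi(az,w)=\psi(z,aw)$ for all $a\in O_K$. The embeddings of $K$ are algebraically independent as functions on $O_K$, and $\Phi\cap\bar\Phi=\emptyset$. Comparing monomials gives $\psi=1$.

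Consequently $\mathsf m$ sends a section $s$ to
$$\partial_z^{\alpha-\underline1}\partial_w^\beta(s/\mathbf 1_P)(0).$$
By Theorem 1, this has valuation at least $v(n!)-n\cdot(\rho+\xi)$ for every $\xi\in\Pi$. This proves the first inequality.

**The explicit bound.** Take
$$\xi_\theta=\frac{q_\theta-1}{q_\theta+p}(\kappa-\rho_\theta).$$
Since $p$ is unramified, the inequalities defining $\Pi$ reduce to $\xi_\theta+p^j\xi_{\theta'}\ge1$, where $\theta=\mathrm{Fr}^j\circ\theta'$, $0<j<f$, and $\theta,\theta'$ lie in opposite halves of $\Sigma$. For such a pair, (1) gives
$$\kappa-\rho_\theta\ge\frac{p^j}{q-1},\qquad\kappa-\rho_{\theta'}\ge\frac{p^{f-j}}{q-1}.$$
Hence $\xi_\theta+p^j\xi_{\theta'}\ge(p^j+q)/(q+p)\ge1$, so $\xi\in\Pi$. Substituting this $\xi$ and $v(n_\theta!)=\kappa(n_\theta-s_p(n_\theta))$ gives the second inequality. ∎

## References

* [AI] F. Andreatta, A. Iovita, *Katz type p-adic L-functions for primes p non-split in the CM field*, Comment. Math. Helv. 99 (2024), 641–716.
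* [BK] K. Bannai, S. Kobayashi, *Algebraic theta functions and the p-adic interpolation of Eisenstein–Kronecker numbers*, Duke Math. J. 153 (2010); arXiv:math/0610163.
* [BK2] K. Bannai, S. Kobayashi, *Integral structures on p-adic Fourier theory*, arXiv:0804.4338.
* [BKY] K. Bannai, S. Kobayashi, S. Yasuda, *The radius of convergence of the p-adic sigma function*, Math. Z. 286 (2017), 751–781.
* [Co1] P. Colmez, *Périodes p-adiques des variétés abéliennes*, Math. Ann. 292 (1992).
* [Co2] P. Colmez, *Périodes des variétés abéliennes à multiplication complexe*, Ann. of Math. 138 (1993).
* [Fu] Y. Fujiwara, *On divisibilities of special values of real analytic Eisenstein series*, J. Fac. Sci. Univ. Tokyo 35 (1988).
* [Ka1] N. Katz, *Crystalline cohomology, Dieudonné modules, and Jacobi sums*, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979).
* [Ka2] N. Katz, *Divisibilities, congruences, and Cartier duality*, J. Fac. Sci. Univ. Tokyo 28 (1981).
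* [KS1] G. Kings, J. Sprang, *Eisenstein–Kronecker classes, integrality of critical values of Hecke L-functions and p-adic interpolation*, Ann. of Math. (2025); arXiv:1912.03657.
* [KS2] G. Kings, J. Sprang, *p-adic L-functions for Hecke characters of totally imaginary fields*, arXiv:2603.15446.
* [Ra] M. Raynaud, *Schémas en groupes de type (p,…,p)*, Bull. Soc. Math. France 102 (1974).
* [SW] P. Scholze, J. Weinstein, *Moduli of p-divisible groups*, Cambridge J. Math. 1 (2013).
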